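\documentclass[a4paper,10pt]{amsart}
\usepackage[a4paper, margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\eps}{\varepsilon}

\title{Linear bounds for zero-sum Ramsey numbers of degenerate graphs in $\mathbb{Z}_k$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
For a graph $G$ and a finite Abelian group $\Gamma$ whose order divides $e(G)$, the zero-sum Ramsey number $R(G,\Gamma)$ is the least $N$ such that every labelling of the edges of $K_N$ by elements of $\Gamma$ contains a copy of $G$ whose labels sum to $0$. Katz, Lian, Malekshahian and Shapiro proved that $R(G,\Gamma)$ is linear in the order of $G$ when $G$ has bounded maximum degree. They conjectured the same for graphs of bounded degeneracy, which is a zero-sum strengthening of the Burr--Erd\H{o}s conjecture. Shapiro confirmed this for groups of prime order $p$, provided that $e(G)$ is a sufficiently large multiple of $p$. We prove the conjecture for all cyclic groups: if $G$ is a $d$-degenerate graph on $n$ vertices and $k$ is any divisor of $e(G)$, then $R(G,\Z_k)=O_d(n)$.

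One ingredient is a Haxell-type condition for hypergraphs labelled by a finite Abelian group, which guarantees a matching whose labels form an additive basis. It is modelled on a matroidal condition of Christoph, Knierim, Martinsson and Steiner.
\end{abstract}
\maketitle

\section{Introduction}
\emph{Zero-sum Ramsey theory} asks for substructures of a group-labelled object whose labels add up to zero. It goes back to the theorem of Erd\H{o}s, Ginzburg and Ziv~\cite{EGZ} that among any $2k-1$ integers there are $k$ whose sum is divisible by $k$. The version for graphs was introduced, for cyclic groups, by Bialostocki and Dierker~\cite{BD}. An account of the early work is given in the survey of Caro~\cite{C}.

Let $G$ be a graph and let $\Gamma$ be a finite Abelian group whose order divides $e(G)$. Given a labelling $w\colon E(K_N)\to\Gamma$, a copy of $G$ is \emph{zero-sum} if the labels of its edges sum to $0$. The \emph{zero-sum Ramsey number} $R(G,\Gamma)$ is the least $N$ for which every labelling has a zero-sum copy of $G$. It is finite because monochromatic copies are zero-sum. Conversely, if $\Gamma=\Z_{e(G)}$ and only the labels $0$ and $1$ are used, then every zero-sum copy is monochromatic. Hence $R(G,\Z_{e(G)})$ is at least the usual Ramsey number of $G$.

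A graph is \emph{$d$-degenerate} if each of its subgraphs has a vertex of degree at most $d$. Burr and Erd\H{o}s~\cite{BE} conjectured, and Lee~\cite{L} proved, that $d$-degenerate graphs on $n$ vertices have Ramsey number $O_d(n)$. Katz, Lian, Malekshahian and Shapiro~\cite{KLMS} proved that $R(G,\Gamma)=O_\Delta(n)$ for graphs of maximum degree $\Delta$, and conjectured~\cite[Conjecture~1]{KLMS} that $R(G,\Gamma)=O_d(n)$ for all $d$-degenerate graphs. Colucci and D'Emidio~\cite{CD} obtained a linear bound for forests when $\Gamma=\Z_p$ has prime order and $e(G)=\Omega(p^2)$. Shapiro~\cite{S} extended this to $d$-degenerate graphs, assuming that $p$ and $e(G)/p$ are large enough in terms of $d$. See~\cite{HS} for a related result, also for prime moduli.

\medskip

\paragraph*{\textbf{Our results.}}
We prove the conjecture for every cyclic group, that is, for the zero-sum Ramsey numbers as originally defined by Bialostocki and Dierker.

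\begin{theorem}\label{thm:main}
For every $d\ge1$ there is a constant $C_d$ such that $R(G,\Z_k)\le C_d\,n$ for every $d$-degenerate graph $G$ on $n$ vertices and every positive integer $k$ dividing $e(G)$.
\end{theorem}

This is tight up to the value of $C_d$, since $R(G,\Z_k)\ge n$. The constant labelling $w\equiv1$ shows that the divisibility assumption is necessary. Graphs excluding a fixed minor have bounded degeneracy, so we obtain the following.

\begin{corollary}
For every proper minor-closed class, such as the forests or the planar graphs, the $n$-vertex members $G$ of the class satisfy $R(G,\Z_k)=O(n)$, uniformly over all divisors $k$ of $e(G)$.
\end{corollary}

The case $k=e(G)$ of Theorem~\ref{thm:main} contains Lee's theorem. We do not give a new proof of the latter, as we use its multicolour version for labellings with few labels. We also stress that we do not prove the conjecture of~\cite{KLMS} for non-cyclic groups.

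Our starting point is an idea of Christoph, Knierim, Martinsson and Steiner~\cite{CKMS} from their work on zero-sum cycles in $\Z_p^d$. They view each local modification of a cycle as a hyperedge, labelled by its effect on the sum. By a matroidal extension of Haxell's matching condition~\cite{H}, either disjoint modifications span the whole space, or deleting a few vertices confines all labels to a proper subspace. In Lemma~\ref{lem:matching} we prove a counterpart in which subgroups replace subspaces and the index replaces the codimension. It implies that if a hypergraph with hyperedges of size at most $r$ is labelled by a finite Abelian group $\Gamma$, then one of the following holds:
\begin{enumerate}
\item there is a matching such that every element of $\Gamma$ is the sum of some of its labels, or
\item for some proper subgroup $J$, at most $r(r+2)|\Gamma/J|$ vertices cover all hyperedges with label outside $J$.
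\end{enumerate}
Our modifications move a low-degree vertex of $G$. They allow us to change the sum by any element of a certain subgroup $J$, so it suffices to find a copy of $G$ that is zero-sum modulo $J$. Low-degree vertices and Kneser's theorem are used for a similar purpose in~\cite{KLMS}. The difficulty for unbounded degrees is that $J$ may be dictated by the positions of a few vertices of very large degree. Most of the proof is concerned with placing these vertices.

\section{Notation}
Hypergraphs may have repeated hyperedges, and a \emph{matching} is a set of pairwise disjoint hyperedges. A sequence in a finite Abelian group is an \emph{additive basis} if every group element is the sum of a (possibly empty) subsequence. The \emph{stabiliser} of a set $A$ is the subgroup $\{\gamma:A+\gamma=A\}$. Besides the inequalities of Markov, Chebyshev and Chernoff, we use two known results.

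\begin{theorem}[Kneser~\cite{K}]\label{thm:kneser}
Let $A_1,\dots,A_m$ be non-empty subsets of a finite Abelian group and let $J$ be the stabiliser of $A_1+\dots+A_m$. Then $|A_1+\dots+A_m|\ge |J|+\sum_{i}(|A_i+J|-|J|)$.
\end{theorem}

The second is due to Lee~\cite{L} for two colours. In general it is the graph case of a theorem of Fox, Sankar, Simkin, Tidor and Zhou~\cite{FSSTZ}.

\begin{theorem}\label{thm:lee}
For all $d$ and $r$ there is $C'$ such that, for every $d$-degenerate graph $G$, every $r$-edge-colouring of a complete graph on at least $C'|V(G)|$ vertices contains a monochromatic copy of $G$.
\end{theorem}

We now fix the setting for the rest of the paper. Given $d$, choose a power of two $K$ and then integers $t_0$ and $C$, each sufficiently large in terms of $d$ and the previous ones. Put $M=(4d)!$ and $\eps=K^{-0.05}$. The constants in $O(\cdot)$ and $\Omega(\cdot)$ depend only on $d$, and logarithms are binary.

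Let $G$ be a $d$-degenerate graph on $n$ vertices and let $k$ divide $e(G)$. For Theorem~\ref{thm:main} we may assume that $G$ has no isolated vertices. By Ramsey's theorem we may also assume that $n$ is sufficiently large in terms of $C$. Note that $k\le dn$. Let $w$ be a $\Z_k$-labelling of the complete graph on a set $V$ of $N=Cn$ vertices. We will show that it has a zero-sum copy of $G$.

The group $\Z_k$ has at most one subgroup of each order, and $n^{o(1)}$ subgroups in total. Its subgroups satisfy $(J+J_1)\cap(J+J_2)=J+(J_1\cap J_2)$. For an integer $D\ge1$, the subgroup $J:D=\{\gamma:D\gamma\in J\}$ has order at most $D|J|$.

For $\varphi\colon V\to\Z_k$ and a subgroup $J$, let $\|\varphi\|_J$ be the least number of vertices whose deletion makes $\varphi$ constant modulo $J$. This number does not increase when $J$ is enlarged, and
\[
\|\varphi\pm\varphi'\|_J\le\|\varphi\|_J+\|\varphi'\|_J,\qquad
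\|\varphi\|_{J\cap J'}\le\|\varphi\|_J+\|\varphi\|_{J'},\qquad
\|D\varphi\|_J=\|\varphi\|_{J:D}.
\]
For $q\mid k$ we write $\|\varphi\|_q$ instead of $\|\varphi\|_{q\Z_k}$.

The \emph{row} of $x\in V$ is the function $w_x(u)=w(x,u)$, where $w(x,x)=0$. A \emph{tuple} is a sequence $\bx=(x_1,\dots,x_D)$ of vertices, not necessarily distinct, with $1\le D\le4d$. We put $w_\bx=w_{x_1}+\dots+w_{x_D}$. Thus, if the neighbours of a vertex $v$ of $G$ are placed at $\bx$ and $v$ is placed at $u$, then the edges at $v$ contribute $w_\bx(u)$.

\begin{definition}
Let $\theta(\ell)=100dn\,\ell^{-0.99}$, and write $\theta(J)=\theta(|J|)$ for a subgroup $J$. Note that $\theta(J)\ge n^{0.01}$.
\begin{itemize}
\item A function $\varphi\colon V\to\Z_k$ is \emph{$J$-flat} if $\|\varphi\|_J\le\theta(J)$.
\item It is \emph{$r$-diverse} if for every $S\subseteq\Z_k$ with $|S|\le r$ at least $r^2n$ vertices $u$ have $\varphi(u)\notin S$.
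\item A tuple $\bx$ is \emph{$J$-flat} if $w_\bx$ is $J$-flat, and \emph{diverse} if $w_\bx$ is $K^2$-diverse.
\item A set $P\subseteq V$ is a \emph{reserve} if the following holds for every tuple $\bx$ and every $S\subseteq\Z_k$ that is a coset of a subgroup or has at most $K^2$ elements. If $\{u:w_\bx(u)\notin S\}$ has at least $n^{0.01}$ elements, then the fraction of them lying in $P$ is between $0.04$ and $0.06$.
\end{itemize}
\end{definition}

The last definition involves only polynomially many sets. So by Chernoff's bound, a random set containing each vertex independently with probability $1/20$ is a reserve with probability $1-o(1)$.

\section{Proof of the main result}

We begin with the condition for matchings in group-labelled hypergraphs. It does not need the group to be cyclic.

\begin{lemma}\label{lem:matching}
Consider a hypergraph whose hyperedges have size at most $r$ and are labelled by elements of a finite Abelian group $\Gamma$. Suppose that for every proper subgroup $J$ there is a matching of more than $(r+2)|\Gamma/J|$ hyperedges with labels outside $J$. Then there is a matching of fewer than $|\Gamma|$ hyperedges whose labels form an additive basis of $\Gamma$.
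\end{lemma}
\begin{proof}
We use induction on $|\Gamma|$. For the trivial group take the empty matching. Otherwise, let $F_0$ be the matching given by the assumption for the subgroup $\{0\}$. Let $J$ be an inclusion-wise minimal subgroup such that at most $(r+2)|\Gamma/J|$ labels of $F_0$ lie outside $J$. Then $J\ne\{0\}$. The assumption is inherited by $\Gamma/J$, so there is a matching $F_1$ of fewer than $|\Gamma/J|$ hyperedges whose labels form an additive basis modulo $J$.

Let $F_2$ consist of the hyperedges of $F_0$ that have their label in $J$ and meet no hyperedge of $F_1$. For every proper subgroup $J'$ of $J$, minimality shows that the number of labels of $F_2$ outside $J'$ is at least
\[
(r+2)|\Gamma/J'|-(r+2)|\Gamma/J|-r|\Gamma/J|\ge|\Gamma/J'|\ge|J/J'|.
\]
Apply Theorem~\ref{thm:kneser} to the sets $\{0,\gamma\}$, where $\gamma$ runs over the labels of $F_2$. If the stabiliser of their sum were such a $J'$, then this sum would have more than $|J|$ elements, which is impossible. Hence the labels of $F_2$ form an additive basis of $J$, and those of $F_1\cup F_2$ form one of $\Gamma$.

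Finally, go through $F_1\cup F_2$ and keep a hyperedge only if it enlarges the set of subsequence sums obtained so far. This leaves an additive basis with fewer than $|\Gamma|$ terms.
\end{proof}

The next lemma applies this to the placement of an independent set $L$ of low-degree vertices, once the rest of $G$ has been embedded on a set $W$.

\begin{lemma}\label{lem:absorb}
Let $P$ be a reserve, let $W\subseteq P$ have at most $n$ elements, and let $H$ be a subgroup of $\Z_k$. Let $L$ be a set of size at most $n$, and for $v\in L$ let $\tau_v\in\Z_k$ and $\varphi_v=w_{\bx(v)}$ for some tuple $\bx(v)$. Call a subgroup $J$ \emph{stable} if $|J|\ge K$ and $\varphi_v$ is $J$-flat for all but at most $\theta(J)$ elements $v\in L$. Suppose that
\begin{enumerate}[(i)]
\item $\bx(v)$ is diverse for at least $K^{-1/2}n$ elements $v\in L$, and
\item if $J$ is stable, then $J\supseteq H$, and for each $v\in L$ more than $\theta(J)$ vertices $u\in P\setminus W$ have $\varphi_v(u)\in\tau_v+H$.
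\end{enumerate}
Then every element of $\sum_v\tau_v+H$ equals $\sum_v\varphi_v(u_v)$ for some distinct vertices $u_v\in V\setminus W$.
\end{lemma}
\begin{proof}
Select each element of $L$ with probability $1/20$. By Chernoff's bound we obtain a set $L'$ that contains at least $0.04K^{-1/2}n$ elements with a diverse tuple and has the following property. For every non-stable $J'$ with $|J'|\ge K$, there are at least $0.9\,\theta(J')$ elements $v\notin L'$ for which $\varphi_v$ is not $J'$-flat.

By (i) we have $k>K$, so $\Z_k$ is stable. Let $J$ be an inclusion-wise minimal stable subgroup. Call $u$ \emph{regular} for $v$ if $\varphi_v(u)\in\tau_v+J$, and call $v$ \emph{ordinary} if $\varphi_v$ is $J$-flat. By (ii), we can place the non-ordinary elements at distinct regular vertices of $P\setminus W$. Also by (ii), if $v$ is ordinary, then all but at most $\theta(J)\le100dK^{-0.99}n$ vertices are regular for $v$.

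Let $L''$ be the set of ordinary elements of $L'$ with a diverse tuple, so $|L''|\ge K^{-0.6}n$. For each $v\in L''$ in turn, set aside $K^2$ unused regular vertices of $P\setminus W$ on which $\varphi_v$ takes distinct values. This is possible because at each step at least $0.04K^4n$ vertices of $P$ give a new value, and at most $(K^2+3)n$ of them are unavailable. Let $A_v\subseteq\tau_v+J$ be the set of these values, and let $J_0\subseteq J$ be the stabiliser of $\sum_{v\in L''}A_v$. Then $|J_0|\ge K$, as otherwise Theorem~\ref{thm:kneser} gives $k\ge|L''|(K^2-K)>dn$.

Now form a hypergraph labelled by $J/J_0$. For each ordinary $v\notin L'$ and each ordered pair of distinct vertices $u,u'\in V\setminus P$ that are regular for $v$, it has a hyperedge $\{v,u,u'\}$ with label $\varphi_v(u')-\varphi_v(u)+J_0$. Let $J_0\subseteq J'\subsetneq J$. Then $J'$ is not stable and $\theta(J)\le0.51\,\theta(J')$. Hence there are at least $0.39\,\theta(J')$ ordinary $v\notin L'$ for which $\varphi_v$ is not $J'$-flat. For each such $v$ and each coset of $J'$, at least $0.94\,\theta(J')-\theta(J)\ge0.4\,\theta(J')$ regular vertices of $V\setminus P$ have their value outside this coset. So we can greedily find a matching of at least $\theta(J')/6>5|J/J'|$ hyperedges with labels outside $J'/J_0$. By Lemma~\ref{lem:matching}, there is a matching $F$ whose labels form an additive basis of $J/J_0$.

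Place the ordinary elements that are neither in $L''$ nor covered by $F$ at distinct unused regular vertices outside $W$. Provisionally place each $v\in L''$ at one of its $K^2$ vertices. By choosing between $u$ and $u'$ in each hyperedge of $F$, we can now reach any prescribed element of $\sum_v\tau_v+J$ up to an error in $J_0$. Since $J_0$ stabilises $\sum_{v\in L''}A_v$, this error can be removed by placing the elements of $L''$ anew. As $H\subseteq J$, the lemma follows.
\end{proof}

From now on we assume, for a contradiction, that there is no zero-sum copy of $G$. Let $V_*$ be the set of vertices whose row is $t_0$-diverse. The following lemma will provide assumption (i).

\begin{lemma}\label{lem:diverse}
We have $|V_*|\ge N/2$. Moreover, for every non-empty $Y\subseteq V_*$ and $1\le D\le4d$, at least a $\frac1{D+1}$ fraction of the tuples in $Y^D$ are diverse.
\end{lemma}
\begin{proof}
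Suppose that $Z=V\setminus V_*$ has more than $N/2$ elements. Each $x\in Z$ has a set $S_x$ of at most $t_0$ labels such that fewer than $t_0^2n$ edges at $x$ have their label outside $S_x$. Let $C'$ be the constant of Theorem~\ref{thm:lee} for degeneracy $d+1$ and $t_0+1$ colours, and let $\rho=1/(20t_0C')$. While some label lies in at least a $\rho$ fraction of the sets $S_x$ with $x\in Z$, but not in all of them, keep only those $x$ for which it does. This happens at most $t_0$ times, so in the end $|Z|\ge\rho^{t_0}N/2$.

Colour an edge inside $Z$ by its label if this label lies in $\bigcap_{x\in Z}S_x$, and black otherwise. There are at most $t_0^2n|Z|+t_0\rho|Z|^2\le|Z|^2/(10C')$ black edges. So at least half of the vertices of $Z$ have black degree at most $2|Z|/(5C')$. Add to $G$ isolated vertices and then one vertex adjacent to all others, to obtain a $(d+1)$-degenerate graph on $\lfloor|Z|/(2C')\rfloor$ vertices. By Theorem~\ref{thm:lee}, this graph has a monochromatic copy on the vertices of small black degree. The copy is not black, because of the dominating vertex. Hence some copy of $G$ has all labels equal. It is zero-sum, a contradiction.

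For the second claim, let $x_0,\dots,x_D\in Y$ and $\varphi_i=\sum_{j\ne i}w_{x_j}$. Then $Dw_{x_0}=\varphi_1+\dots+\varphi_D-(D-1)\varphi_0$. If no $\varphi_i$ is $K^2$-diverse, then outside a set of $(D+1)K^4n$ vertices $w_{x_0}$ takes at most $DK^{2D+2}$ values. This contradicts $x_0\in V_*$. The claim follows by averaging over $Y^{D+1}$.
\end{proof}

For $x\in V_*$, let $H_x$ be the subgroup of least order with $\|w_x\|_{H_x}\le n|H_x|^{-0.9}$. Since $w_x$ is $t_0$-diverse, we have $k\ge|H_x|>t_0$.

To obtain assumption (ii), we need a set of vertices on which $w$ is simple modulo some subgroup $H$, while rows are far from constant modulo subgroups that do not contain $H$. We construct two such sets. The first has linear size, but gives only weak information on the rows.

\begin{lemma}\label{lem:global}
There are sets $Y_0\subseteq Y'\subseteq Y\subseteq V_*$, a number $s\le k$, a subgroup $H$, an element $a\in\Z_k/H$ and a map $f\colon Y'\to\Z_k/H$ such that, with $\xi=ns^{-0.97}$, the following hold.
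\begin{enumerate}[(a)]
\item $|Y_0|\ge N/(5M)$ and $|Y\setminus Y'|\le3\xi$. Moreover, $Mf=0$, and $f$ vanishes on $Y_0$.
\item For each $x\in Y'$, all but at most $\xi$ vertices $y\in Y'$ satisfy $w(x,y)\equiv a+f(x)+f(y)\pmod H$.
\item $|H_x|\le2Ms$ for all $x\in Y$.
\item Let $J\not\supseteq H$ with $|J|\ge K$, and put $\delta(J)=\min\{|J|,s\}^{-0.05}$. Then either no tuple from $Y$ is $J$-flat, or at least a $\delta(J)$ fraction of the pairs $(x,y)\in Y^2$ satisfy $\|w_x-w_y\|_J>2\theta(J)$.
\end{enumerate}
\end{lemma}
\begin{proof}
A \emph{scale} is a power of two $\ell$ with $K\le\ell\le k$. Start with $Y=V_*$, and with $\Delta_\ell=\Z_k$ for every scale. Suppose that there are a scale $\ell$ and a subgroup $J\not\supseteq\Delta_\ell$ with $|J\cap\Delta_\ell|<2\ell$ such that more than a $1-\ell^{-0.05}$ fraction of the pairs in $Y^2$ satisfy $\|w_x-w_y\|_J\le2\theta(\ell)$. Then choose $y$ for which this inequality holds for as many $x\in Y$ as possible, replace $Y$ by the set of these $x$, and replace $\Delta_\ell$ by $J\cap\Delta_\ell$. Repeat this as long as possible.

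Each scale $\ell$ is used at most $2\log\ell$ times, and each use removes at most an $\ell^{-0.05}$ fraction of $Y$. As $K$ is large, in the end we have $|Y|\ge N/4$ and
\begin{equation}\label{eq:twins}
\|w_x-w_y\|_{\Delta_\ell}\le8\theta(\ell)\log\ell\qquad\text{for all }x,y\in Y\text{ and all scales }\ell.
\end{equation}
Let $\mathcal J_\ell$ be the set of subgroups $J\supseteq\Delta_\ell$ such that $\|w_\bx\|_J\le\theta(\ell)$ for some tuple $\bx$ from $Y$. Let $s$ be the least scale for which $\mathcal J_s$ has a member of order less than $2s$. It exists, since $\Z_k$ is such a member at the largest scale. Let $H$ be the intersection of all members of $\mathcal J_s$. Then $\Delta_s\subseteq H$ and $|H|<2s$, and $H$ is already the intersection of at most $2\log s$ members.

The length of every tuple divides $M$. So by~\eqref{eq:twins}, we have $\|Mw_x\|_J=O(\theta(s)\log s)$ for all $J\in\mathcal J_s$ and $x\in Y$. Since $s\ge K$, it follows that
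\begin{equation}\label{eq:xi}
\|Mw_x\|_H\le\xi\quad\text{and}\quad\|w_x-w_y\|_H\le\xi\qquad\text{for all }x,y\in Y.
\end{equation}
In particular $\|w_x\|_{H:M}\le\xi\le n(2Ms)^{-0.9}$, which gives (c).

For (a) and (b) we compute modulo $H$. Let $g$ be the row of some vertex of $Y$. By~\eqref{eq:xi}, each $x\in Y$ has a value $b_x$ such that $w(x,y)\equiv b_x+g(x)+g(y)$ for all but at most $\xi$ vertices $y$. If $b_x\not\equiv b_y$, then this fails for $(x,y)$ or for $(y,x)$. Hence at most $2\xi|Y|$ ordered pairs have $b_x\not\equiv b_y$, and so all but at most $2\xi$ vertices have the same value $b_x\equiv b$. Delete the others, and also at most $\xi$ vertices so as to make $Mg$ constant. On the remaining set $Y'$, the function $g$ takes at most $M$ values. Let $g_0$ be the most frequent one, and put $f=g-g_0$, $a=b+2g_0$ and $Y_0=f^{-1}(0)$. Then (a) and (b) hold.

For (d), let $\ell$ be the largest scale with $\ell\le\min\{|J|,s\}$. Then $|J|<2\ell$ or $\ell=s$, and in both cases $|J\cap\Delta_\ell|<2\ell$. Also $\theta(J)\le\theta(\ell)$. If $J\not\supseteq\Delta_\ell$, then the second alternative holds because the process has stopped. Suppose that $J\supseteq\Delta_\ell$ and that some tuple from $Y$ is $J$-flat. Then $J\in\mathcal J_\ell$. The minimality of $s$ forces $\ell=s$, and so $J\supseteq H$, a contradiction.
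\end{proof}

The second set may be much smaller, but almost every single tuple from it will detect the subgroup. To construct it, we must prevent the rows in a tuple from cancelling each other. The following lemma does this with a variant of Erd\H{o}s's argument for finding large sum-free subsets~\cite{E}. Put $\eta=10^{-8}$.

\begin{lemma}\label{lem:faithful}
Let $1\le D\le4d$ and $t\ge t_0$, and let $U_0\subseteq V_*$ be a non-empty set with $t\le|H_x|<t^{1.01}$ for all $x\in U_0$. Call $\bx\in U_0^D$ \emph{faithful} if for every prime power $q\mid k$ and every $T\in[nt^{-0.88},n]$,
\[
\|Dw_{x_1}\|_q\ge T\quad\text{implies}\quad\|w_\bx\|_q\ge Tt^{-2\eta}.
\]
Then there is $U_1\subseteq U_0$ with $|U_1|\ge t^{-0.01}|U_0|$ such that at most $t^{-D}|U_0|^D$ tuples in $U_1^D$ are not faithful.
\end{lemma}
\begin{proof}
Consider the $O(1)$ \emph{thresholds} $T=nt^{-i\eta}\ge nt^{-0.89}$, where $i=0,1,\dots$. For each threshold we perform $\lceil6D/\eta\rceil$ independent \emph{tests}. In a test we choose $S\subseteq V$ by including each vertex independently with probability $t^{\eta/2}/T$, which is less than $1$ since $t\le dn$. We then choose $\lambda\in\Z_k^S$ uniformly subject to $\sum_u\lambda_u=0$, and put $\sigma(\varphi)=\sum_{u\in S}\lambda_u\varphi(u)$. The map $\sigma$ is additive. Given $S$, the element $\sigma(\varphi)$ is uniformly distributed in the subgroup $\Lambda(\varphi)$ generated by the differences of the values of $\varphi$ on $S$.

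For a prime $p\mid k$, the \emph{$p$-digits} of an element of $\Z_k$ are the base-$p$ digits of its residue modulo the largest power of $p$ dividing $k$, read from the least significant one. Call a prime power $q\mid k$ \emph{critical} for $(x,T)$ if it is the least power of its prime with $\|Dw_x\|_q\ge T$. This prime divides $|H_x|$, since otherwise $H_x\subseteq q\Z_k$ and $\|Dw_x\|_q\le nt^{-0.9}<T$. The number $\omega$ of primes dividing $|H_x|$ is $O(\log t/\log\log t)$. We say that $x\in U_0$ \emph{passes} a test of threshold $T$ if
\begin{enumerate}
\item $\Lambda(w_x)\subseteq H_x$,
\item $Dw_x$ is not constant modulo $q$ on $S$ for any $q$ that is critical for $(x,T)$, and
\item $\sigma(w_x)$ generates $\Lambda(w_x)$, and for each $p>D$ its first non-zero $p$-digit, if there is one, is less than $p/D$.
\end{enumerate}
Condition (1) fails with probability at most $nt^{-0.9}\cdot t^{\eta/2}/T\le t^{-0.009}$. If $\|Dw_x\|_q\ge T$, then since $T\le N/3$ we can split $V$ into two parts of size at least $T$ on which $Dw_x$ has no common value modulo $q$. So (2) fails with probability at most $2\omega\exp(-t^{\eta/2})$. Now fix $S$ satisfying (1) and (2). The components of $\sigma(w_x)$ at the primes dividing $|\Lambda(w_x)|$ are independent, and each meets the requirement in (3) with probability at least $1/(2D)$. Thus $x$ passes a given test with probability at least $(2D)^{-\omega}/2$, and passes all tests with probability at least $2t^{-0.001}$. Consequently, with probability at least $t^{-0.001}$, at least $t^{-0.001}|U_0|$ vertices pass all tests.

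Call $\bx\in U_0^D$ \emph{unlucky} if, for some threshold $T$ and some $q$ critical for $(x_1,T)$, we have $\|w_\bx\|_q<Tt^{-\eta}$ and yet $\sigma(w_\bx)\not\equiv0\pmod q$ in every test of threshold $T$. In each of these tests $S$ would have to meet a fixed set of fewer than $Tt^{-\eta}$ vertices, which has probability at most $t^{-\eta/2}$. So $\bx$ is unlucky with probability $O(t^{-3D}\log t)$. By Markov's inequality, we can fix an outcome in which at least $t^{-0.001}|U_0|$ vertices pass all tests and at most $t^{-D}|U_0|^D$ tuples are unlucky.

Classify the vertices $x$ that pass all tests as follows. For each test and each prime $p\le D$ dividing $k$, record the position of the first non-zero $p$-digit of $\sigma(w_x)$, if any, and the (at most) $D$ digits starting there. Since $\sigma(w_x)\in H_x$, there are $O(\log t)$ possible positions, and so there are $(\log t)^{O(1)}$ classes. The largest class $U_1$ has size at least $t^{-0.01}|U_0|$.

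Let $\bx\in U_1^D$ and let $q\mid k$ be a power of a prime $p$. We claim that in every test, $D\sigma(w_{x_1})\not\equiv0\pmod q$ implies $\sigma(w_\bx)\not\equiv0\pmod q$. If $p>D$, consider the first position at which some $\sigma(w_{x_i})$ has a non-zero digit. By (3), the digits in this position have a sum strictly between $0$ and $p$, which proves the claim. If $p\le D$, then the classification ensures that $\sigma(w_\bx)$ and $D\sigma(w_{x_1})$ have their first non-zero digit in the same position, and the claim follows again.

By (2) and (3), we have $D\sigma(w_{x_1})\not\equiv0\pmod q$ in all tests of threshold $T$ whenever $q$ is critical for $(x_1,T)$. So if $\bx$ is not unlucky, then $\|w_\bx\|_q\ge Tt^{-\eta}$ for all these $q$, and hence also for all larger powers of the same primes. Rounding an arbitrary $T\in[nt^{-0.88},n]$ down to a threshold shows that $\bx$ is faithful.
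\end{proof}

We can now construct the second set. Step (S3) below is the familiar passage to a spread subfamily, as in~\cite{ALWZ}, with primes in the role of elements.

\begin{lemma}\label{lem:local}
Let $1\le D\le4d$ and let $U_*\subseteq V_*$ have size $n$. Then there are $t\ge t_0$, a set $U\subseteq U_*$, a subgroup $H'$ and an element $a'\in\Z_k$ such that the following hold.
\begin{enumerate}[(a)]
\item $|U|\ge nt^{-0.7}$, and $|H_x|\ge t$ for all $x\in U$.
\item For each $x\in U$, all but at most $\eps|U|$ vertices $y\in U$ satisfy $w(x,y)\equiv a'\pmod{H'}$.
\item All but at most $\eps|U|^D$ tuples $\bx\in U^D$ are \emph{rich}, meaning that whenever $\bx$ is $J$-flat and $|J|\ge K$, we have $|J|\ge t^{0.95}$ and $J\supseteq H'$.
\end{enumerate}
\end{lemma}
\begin{proof}
The sum of $1/\log t$ over $t=t_0^{1.01^i}$, $i\ge0$, is less than $1$. So for one of these $t$, the set $U_0$ of all $x\in U_*$ with $t\le|H_x|<t^{1.01}$ has size at least $n/\log t$. Let $U_1$ be given by Lemma~\ref{lem:faithful}. Put $T=nt^{-0.85}$ and $\beta=10^{-6}$. Throughout, $p$ denotes a prime dividing $k$.

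For $x\in U_1$, let $q_p(x)$ be the largest power $q\ge1$ of $p$ dividing $k$ with $\|Dw_x\|_q\le T$, and let $j(x)=k/\prod_pq_p(x)$. As $\|w_x\|_{H_x}\le T$, the number $j(x)$ divides $|H_x|$. Hence, losing a factor of at most $(2\log t)^K$, we find $Q\subseteq U_1$ with $|Q|\ge t^{-0.02}|U_0|$ on which $q_p(x)=q_p$ is constant for every $p\le K$. Put $r_p=q_p/\gcd(D,q_p)$ for $p\le K$, and put $j=1$. We will shrink $Q$ and increase $r_p$ and $j$, maintaining that for all $x\in Q$,
\begin{equation}\label{eq:inv}
j\mid j(x),\text{ and for each $p\le K$ the row $w_x$ is constant modulo $r_p$ on all but at most $2T$ vertices of $Q$.}
\end{equation}
Perform the following steps as long as one of them applies.
\begin{enumerate}[(S1)]
\item Suppose that $K\le|J|<t^\beta$ and that at least a $|J|^{-2}$ fraction of the tuples in $Q^D$ are $J$-flat. Fix $x_2,\dots,x_D$ so that as many $x_1\in Q$ as possible give a $J$-flat tuple, and keep only these $x_1$. Afterwards $\|w_x-w_y\|_J\le2\theta(J)$ for all $x,y\in Q$.
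\item Suppose that $p\le K$ and $r_p<q_p$, and that at least a $1/K$ fraction of the tuples in $Q^D$ have $\|w_\bx\|_{pr_p}\le T$. Shrink $Q$ in the same way, so that $\|w_x-w_y\|_{pr_p}\le2T$ for all $x,y\in Q$. Fix $y\in Q$. As $pr_p\mid q_p$, the row $w_y$ takes at most $D$ values modulo $pr_p$ outside a set of at most $T$ vertices. Keep a largest subset of $Q$ on which it is constant modulo $pr_p$, and replace $r_p$ by $pr_p$.
\item Suppose that $p>K$ and that $pj\mid j(x)$ for at least a $p^{-0.6}$ fraction of the $x\in Q$. Keep only these $x$, and replace $j$ by $pj$.
\end{enumerate}
All three steps preserve~\eqref{eq:inv}.

We first bound how much $Q$ shrinks. The steps (S3) cost a factor of at most $j^{0.6}\le t^{0.61}$ in total. There are at most $\log D$ steps (S2), and each costs a factor of at most $2DK$ as long as $|Q|\ge2KT$.

For (S1), group the subgroups by the range $[\ell,\ell^{1.01})$ containing their order, where $\ell=K^{1.01^i}<t^\beta$. Suppose that between $1$ and $34$ steps have been made in one range. Let $\Delta$ be the intersection of the subgroups used in them, and let $J$ be the next subgroup used in this range. The rows of $Q$ satisfy $\|w_x-w_y\|_\Delta=O(\theta(\ell))$. So for a $J$-flat tuple $\bx\in Q^D$,
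\[
\|w_{x_1}\|_{(J+\Delta):D}=\|Dw_{x_1}\|_{J+\Delta}=O(\theta(\ell))\le n(\ell^{1.05})^{-0.9}.
\]
Since $|H_{x_1}|\ge t>\ell^{1.05}$, it follows that $D|J+\Delta|>\ell^{1.05}$. Therefore $|J\cap\Delta|=|J||\Delta|/|J+\Delta|\le|\Delta|\ell^{-0.03}$. As $|\Delta|<\ell^{1.01}$ after the first step, there are at most $34$ steps in this range, and they cost a factor of at most $\ell^{70}$. All ranges together cost at most $t^{70\cdot101\beta}\le t^{0.01}$. Thus the process stops, and throughout it we have $|Q|\ge t^{-0.65}|U_0|\ge nt^{-0.66}\ge2KT$.

For $x$ in the final set $Q$, let $J_x$ be the subgroup of index $\prod_{p\le K}r_p\prod_{p>K}q_p(x)$. Let $H'$ be the subgroup of index $(k'/j)\prod_{p\le K}r_p$, where $k'$ is the largest divisor of $k$ with all prime factors greater than $K$. By~\eqref{eq:inv}, we have $H'\subseteq J_x$.

Next we show that most tuples are rich. All but an $O(1/K)$ fraction of the tuples $\bx\in Q^D$ have the following three properties: they are faithful, they are not $J$-flat for any $J$ with $K\le|J|<t^\beta$, and they satisfy $\|w_\bx\|_{pr_p}>T$ whenever $p\le K$ and $r_p<q_p$. This follows from Lemma~\ref{lem:faithful} and the fact that (S1) and (S2) no longer apply, since $\sum_{i\ge K}i^{-2}\le2/K$ and since $r_p<q_p$ only if $p\mid D$. Suppose that such a tuple is $J$-flat with $|J|\ge K$, so that $|J|\ge t^\beta$.

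Assume that $|J|<t^{0.95}$. Then $J:D$ has smaller order than $H_{x_1}$, so $\|Dw_{x_1}\|_J>n(D|J|)^{-0.9}$. Write $J$ as the intersection of the subgroups $q\Z_k$, where $q$ runs over the maximal prime powers dividing its index. Those whose prime does not divide $|H_{x_1}|$ all contain $H_{x_1}$, so together they account for at most $nt^{-0.9}$ deleted vertices. There are at most $2\log t$ others, and hence one of them has $\|Dw_{x_1}\|_q\ge n|J|^{-0.9}t^{-\eta}\ge nt^{-0.88}$. Faithfulness gives $\|w_\bx\|_J\ge n|J|^{-0.9}t^{-3\eta}$. This exceeds $\theta(J)$ because $|J|^{0.09}\ge t^{9\eta}$, a contradiction.

So $|J|\ge t^{0.95}$, and thus $\theta(J)<Tt^{-2\eta}$. Let $q$ be a power of $p$ dividing the index of $J$. Then $\|w_\bx\|_q<Tt^{-2\eta}$, so faithfulness gives $q\mid q_p(x_1)$. If $p\le K$, the third property then gives $q\mid r_p$. Hence $J\supseteq J_{x_1}\supseteq H'$, and $\bx$ is rich.

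It remains to find $a'$. Each row $w_x$ with $x\in Q$ is congruent to a constant $a_x$ modulo $J_x$ on all but $O((K+\log t)T)\le t^{-0.1}|Q|$ vertices of $Q$. Indeed, the primes $p\le K$ are covered by~\eqref{eq:inv}. Each prime $p>K$ dividing $|H_x|$ is coprime to $D$, and so has $\|w_x\|_{q_p(x)}\le T$. All other primes together account for at most $nt^{-0.9}$ vertices.

Call $(x,y)\in Q^2$ \emph{good} if $w(x,y)\in(a_x+J_x)\cap(a_y+J_y)$ and $J_x\cap J_y=H'$. If $J_x\cap J_y\ne H'$, then $pj$ divides both $j(x)$ and $j(y)$ for some $p>K$. Since (S3) no longer applies, the fraction of pairs that are not good is at most $2t^{-0.1}+\sum_{p>K}p^{-1.2}=O(K^{-0.2})$. So there is a good pair $(y,z)$ such that all but an $O(K^{-0.2})$ fraction of the $x\in Q$ form good pairs with both $y$ and $z$. Put $a'=w(y,z)$. For each such $x$,
\[
a_x-a'\in(J_x+J_y)\cap(J_x+J_z)=J_x+H'=J_x.
\]
If two such vertices $x,x'$ form a good pair, then $w(x,x')-a'\in J_x\cap J_{x'}=H'$. Thus all but an $O(K^{-0.2})$ fraction of the pairs in $Q^2$ have their label in $a'+H'$. Let $U$ consist of the vertices of $Q$ for which this fails with at most $K^{-0.1}|Q|$ partners. Then $|U|\ge|Q|/2$, and (a), (b) and (c) follow.
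\end{proof}

We now combine the two sets with Lemma~\ref{lem:absorb} to prove the main theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Order $V(G)$ so that each vertex has at most $d$ earlier neighbours, and fix a proper $(d+1)$-colouring of $G$. The set $B$ of vertices of degree at most $4d$ has size at least $n/2$. So it contains an independent set $I$ of size $\Omega(n)$ whose vertices all have the same degree $D\ge1$. Apply Lemma~\ref{lem:global}, and then apply Lemma~\ref{lem:local} with this $D$ to a set of $n$ vertices of $Y_0$. We have $t_0\le t\le\min\{k,2Ms\}$, and hence $\xi/|U|=O(s^{-0.27})$.

We will choose an independent set $L\subseteq B$, a reserve $P$, and an embedding $\psi$ of $X=V(G)\setminus L$ into $P$. For $v\in L$, let $\bx(v)$ list the images of the neighbours of $v$. We then apply Lemma~\ref{lem:absorb} with $W=\psi(X)$. Fix an inclusion-wise maximal matching among the edges of $G$ that meet $B$, and let $\mu$ be its size.

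\medskip
\noindent\emph{Case 1: $\mu\le nt^{-0.75}$.}
Let $L$ be the set of unmatched vertices of $B$. By maximality, $L$ is independent, and the unmatched vertices of $X$ have no neighbours in $L$. These vertices therefore have degree more than $4d$ in $G[X]$. So $4d(|X|-2\mu)\le2d|X|$, that is, $|X|\le4\mu\le\eps|U|$.

Choose a reserve $P$ with $|U\cap P|\ge|U|/25$. Embed the vertices of $X$ in order. Place each one uniformly at random among the unused vertices of $U\cap P$ that are joined to the images of its earlier neighbours by labels in $a'+H'$. By Lemma~\ref{lem:local}(b), only an $O(\eps)$ fraction of $U\cap P$ is excluded at each step. So for $v\in I\cap L$, the distribution of $\bx(v)$ is within total variation distance $O(\eps)$ of the uniform distribution on $(U\cap P)^D$. By Lemmas~\ref{lem:diverse} and~\ref{lem:local}(c), the tuple $\bx(v)$ is both diverse and rich with probability at least $\frac1{D+1}-O(\eps)$. Fix $\psi$ for which $\Omega(n)$ vertices $v\in L$ have such a tuple.

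We apply Lemma~\ref{lem:absorb} to the subgroup $H'$, with $\tau_v=\deg(v)a'$. Assumption (i) holds. Let $J$ be stable. Since $\theta(J)\le100dK^{-0.99}n$, some rich tuple is $J$-flat. Thus $J\supseteq H'$ and $\theta(J)=O(nt^{-0.94})$. For each $v\in L$, at least $|U|/50>\theta(J)$ unused vertices $u\in U\cap P$ have $\varphi_v(u)\in\tau_v+H'$. So (ii) holds as well. Modulo $H'$, the labels of the embedded edges and the elements $\tau_v$ add up to $e(G)a'=0$. Hence the lemma extends $\psi$ to a zero-sum copy of $G$, a contradiction.

\medskip
\noindent\emph{Case 2: $\mu>nt^{-0.75}$.}
Call a vertex of $G$ \emph{heavy} if its degree is at least $t^{0.8}$, and \emph{light} otherwise. There are at most $2dnt^{-0.8}\le\mu/2$ heavy vertices. Let $I_0$ be the set of vertices of $I$ all of whose neighbours are heavy. We select edges $vz(v)$, with distinct $v\in B$ and with $z(v)$ light, in one of two ways.
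\begin{enumerate}[(A)]
\item If $|I_0|\le|I|/2$, choose a light neighbour $z(v)$ for each $v\in I\setminus I_0$.
\item If $|I_0|>|I|/2$, take the edges of the matching that have no heavy end.
\end{enumerate}
Pass to an $\Omega(1)$ fraction of these edges so that all $v$ have one colour and all $z(v)$ have another. Put each of the vertices $z(v)$ into a set $Z$ independently with probability $1/(8d)$, and let $L_1$ consist of those $v$ whose set of neighbours in $Z$ is $\{z(v)\}$. Each $v$ lies in $L_1$ with probability at least $1/(16d)$. We can therefore fix $Z$ so that $|L_1|=\Omega(n)$ in (A) and $|L_1|=\Omega(nt^{-0.75})$ in (B).

Put $L=L_1$ in (A) and $L=L_1\cup I_0$ in (B). In both situations $L$ and $Z$ are disjoint independent sets. A vertex of $Z$ has fewer than $t^{0.8}$ neighbours in $L_1$ in (A), and at most one in (B). Since $t\le dn$,
\begin{equation}\label{eq:light}
\text{every vertex of $Z$ is adjacent to at most an $n^{-0.19}$ fraction of $L_1$.}
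\end{equation}
Let $\mathcal J$ be the set of subgroups $J\not\supseteq H$ with $|J|\ge K$ for which the second alternative of Lemma~\ref{lem:global}(d) holds. Say that $x,y\in Y$ are \emph{$J$-separated} if $\|w_x-w_y\|_J>2\theta(J)$. Say that $x,y\in Y'$ are \emph{compatible} if $w(x,y)\equiv a+f(x)+f(y)\pmod H$. We construct $\psi$ in three rounds.

\smallskip
\emph{Round 1.} Let $P$ contain each vertex independently with probability $1/20$. Give every $z\in Z$ two \emph{candidates}, chosen uniformly at random from $Y\cap P$ subject to all candidates being distinct. This is possible with probability $1-o(1)$, and by symmetry the candidates are then uniformly random distinct vertices of $Y$. Let $Q_0$ and $Q_1$ be the sets of non-candidates in $(Y_0\setminus U)\cap P$ and in $U\cap P$, respectively. We fix an outcome in which
\begin{itemize}
\item $P$ is a reserve, $|Q_0|\ge|Y_0|/50$ and $|Q_1|\ge|U|/50$,
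\item for all but at most an $s^{-0.15}$ fraction of the $v\in L_1$, both candidates of $z(v)$ lie in $Y'$, and
\item for each $J\in\mathcal J$, the candidates of $z(v)$ are $J$-separated for at least a $\delta(J)/2$ fraction of the $v\in L_1$.
\end{itemize}
A given vertex of $Y$ is a candidate with probability $O(1/C)$, and a given candidate lies outside $Y'$ with probability at most $s^{-0.97}$. So the first two properties each hold with probability at least $0.9$, by the inequalities of Chernoff and Markov. The fraction in the third property has mean at least $\delta(J)\ge(dn)^{-0.05}$. Its variance is $O(n^{-0.19})$ by~\eqref{eq:light}, as the events for distinct $z$ have covariance $O(1/n)$. Since $|\mathcal J|=n^{o(1)}$, Chebyshev's inequality shows that the third property holds with probability $1-o(1)$.

\smallskip
\emph{Round 2.} We give the vertices of $X$, in order, distinct \emph{default positions}. In (B) the heavy vertices are placed in $Q_1$. All other vertices, and all vertices in (A), are placed in $Q_0$. Call $z\in Z$ \emph{movable} if both its candidates lie in $Y'$ and are compatible with the default positions of all earlier neighbours of $z$. The default position of a vertex is chosen uniformly among the unused vertices of its set $Q_i$ that are compatible with the default positions of its earlier neighbours and with the candidates of its earlier movable neighbours. At most $3d\xi$ vertices are excluded by incompatibility. At most $n$ vertices of $Q_0$ and at most $2dnt^{-0.8}$ vertices of $Q_1$ are ever used. So at each step at most an $\eps$ fraction of $Q_i$ is excluded.

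A default position is incompatible with a given vertex of $Y'$ with probability $O(\xi/|U|)=O(s^{-0.27})$. By Markov's inequality, with probability $1-O(s^{-0.12})$ the vertex $z(v)$ is movable for all but at most a $2s^{-0.15}$ fraction of the $v\in L_1$. Next consider the tuples $\bx(v)$ given by the default positions. As in Case 1, in (A) each $v\in L_1$ has a diverse tuple with probability $\Omega(1)$, and in (B) each $v\in I_0$ has a diverse and rich tuple with probability $\Omega(1)$. So with probability $\Omega(1)$ there are $\Omega(n)$ such vertices $v$. As $s\ge t_0/(2M)$ is large, we can fix an outcome in which both events hold.

\smallskip
\emph{Round 3.} Map each movable $z$ to its default position or to one of its two candidates, independently and uniformly at random. Map all other vertices of $X$ to their default positions. Since $Z$ is independent, the ends of each edge of $G[X]$ are mapped to compatible vertices, whatever the choices.

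Let $J\in\mathcal J$. Since $\delta(J)\ge s^{-0.05}$, for at least a $\delta(J)/3$ fraction of the $v\in L_1$ the vertex $z(v)$ is movable and has $J$-separated candidates $x,y$. For such $v$, the functions $\varphi_v$ arising from these two candidates differ by $w_x-w_y$, so at least one of them is not $J$-flat. By~\eqref{eq:light} and Chebyshev's inequality, we can fix an outcome in which, for every $J\in\mathcal J$, the function $\varphi_v$ is not $J$-flat for at least a $\delta(J)/10$ fraction of the $v\in L_1$. In (A) we can ensure in the same way that $\Omega(n)$ of the diverse tuples from Round 2 remain unchanged. In (B) the tuples of $I_0$ do not change.

The terms of $\sum_{z\in Z}\deg(z)f(\psi(z))$ lie in a subgroup of $\Z_k/H$ of order at most $M$. Among any $M$ terms there is a non-empty set with sum zero. Removing such sets repeatedly leaves fewer than $M$ terms, and we return the corresponding vertices $z$ to their default positions. As $f$ vanishes on default positions, we now have
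\begin{equation}\label{eq:f}
\sum_{y\in X}\deg(y)f(\psi(y))=0.
\end{equation}
By~\eqref{eq:light}, there are still $\Omega(n)$ diverse tuples. Also, for each $J\in\mathcal J$ there are still at least $|J|^{-0.05}|L_1|/20$ vertices $v$ for which $\varphi_v$ is not $J$-flat.

\smallskip
We apply Lemma~\ref{lem:absorb} to the subgroup $H$, choosing $\tau_v\equiv\sum_{y\in N_G(v)}(a+f(\psi(y)))\pmod H$. Assumption (i) holds. For each $v\in L$, at least $|Q_0|-n-4d\xi\ge n>\theta(K)$ unused vertices $u\in Q_0$ have $\varphi_v(u)\in\tau_v+H$. So for (ii) it remains to show that every stable $J$ contains $H$.

Suppose that $J$ is stable and $J\not\supseteq H$. As $|L|>\theta(J)$, some tuple from $Y$ is $J$-flat, and thus $J\in\mathcal J$. Stability gives $|J|^{-0.05}|L_1|/20\le\theta(J)$, that is, $|J|^{0.94}=O(n/|L_1|)$. In (A) this contradicts $|J|\ge K$. In (B) it gives $|J|^{0.94}=O(t^{0.75})$. But in (B) some rich tuple is $J$-flat, so $|J|^{0.94}\ge t^{0.89}$, which is again a contradiction.

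Finally, by compatibility and~\eqref{eq:f}, the labels of the embedded edges and the elements $\tau_v$ add up to $e(G)a=0$ modulo $H$. So Lemma~\ref{lem:absorb} extends $\psi$ to a zero-sum copy of $G$. This contradiction completes the proof.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ALWZ} R.~Alweiss, S.~Lovett, K.~Wu and J.~Zhang, Improved bounds for the sunflower lemma, \emph{Ann. of Math.} 194 (2021), 795--815.
\bibitem{BD} A.~Bialostocki and P.~Dierker, Zero sum Ramsey theorems, \emph{Congr. Numer.} 70 (1990), 119--130.
\bibitem{BE} S.~A.~Burr and P.~Erd\H{o}s, On the magnitude of generalized Ramsey numbers for graphs, in \emph{Infinite and Finite Sets I}, North-Holland, 1975, 215--240.
\bibitem{C} Y.~Caro, Zero-sum problems --- a survey, \emph{Discrete Math.} 152 (1996), 93--113.
\bibitem{CKMS} M.~Christoph, C.~Knierim, A.~Martinsson and R.~Steiner, Improved bounds for zero-sum cycles in $\Z_p^d$, \emph{J. Combin. Theory Ser. B} 173 (2025), 365--373.
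\bibitem{CD} L.~Colucci and M.~D'Emidio, A linear upper bound on the zero-sum Ramsey number of forests in $\Z_p$, arXiv:2512.06229.
\bibitem{E} P.~Erd\H{o}s, Extremal problems in number theory, \emph{Proc. Sympos. Pure Math.} 8 (1965), 181--189.
\bibitem{EGZ} P.~Erd\H{o}s, A.~Ginzburg and A.~Ziv, Theorem in the additive number theory, \emph{Bull. Res. Council Israel} 10F (1961), 41--43.
\bibitem{FSSTZ} J.~Fox, M.~Sankar, M.~Simkin, J.~Tidor and Y.~Zhou, Ramsey and Tur\'an numbers of sparse hypergraphs, arXiv:2401.00359.
\bibitem{H} P.~E.~Haxell, A condition for matchability in hypergraphs, \emph{Graphs Combin.} 11 (1995), 245--248.
\bibitem{HS} E.~Heath and A.~Simmons, A linear upper bound on the $\Z_p$-Ramsey number of graphs with sufficiently large $2$-packing, arXiv:2605.21817.
\bibitem{KLMS} J.~Katz, X.~Lian, A.~Malekshahian and A.~Shapiro, A linear upper bound for zero-sum Ramsey numbers of bounded degree graphs, arXiv:2512.17790.
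\bibitem{K} M.~Kneser, Absch\"atzung der asymptotischen Dichte von Summenmengen, \emph{Math. Z.} 58 (1953), 459--484.
\bibitem{L} C.~Lee, Ramsey numbers of degenerate graphs, \emph{Ann. of Math.} 185 (2017), 791--829.
\bibitem{S} A.~Shapiro, A linear upper bound on zero-sum Ramsey numbers of $d$-degenerate graphs in $\Z_p$, arXiv:2604.10864.
\end{thebibliography}

\end{document}
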